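\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pb}{{\sf P}}
\newcommand{\Ex}{{\sf E}}

\title{Sparse random graphs are definable as long as an extension axiom fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many variables a first order sentence needs in order to define a sparse random graph up to isomorphism. For fixed $k\geq3$ and $(1+\varepsilon)\ln n/n\leq p\leq1/2$, with high probability $k+1$ variables suffice for $G(n,p)$ if and only if the graph violates the $k$th extension axiom. In the random graph process the number of variables jumps with a single, explicitly described edge. We also prove the conjecture of Benjamini and Zhukovskii on distinguishing two sparse random graphs, in its whole range and with a constant in place of $o(\ln n)$. As a consequence of our proof, fixed-point logic without order or counting captures polynomial time on sparse random graphs.
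\end{abstract}

\section{Introduction}

A first order (FO) sentence \emph{defines} a graph $G$ if it holds in $G$ and fails in every graph not isomorphic to $G$. The \emph{logical width} $W(G)$ is the least number of variables in such a sentence, where a variable may be quantified many times (see the survey~\cite{PV}). Let $G_n,G_n^1,G_n^2$ be independent copies of the binomial random graph $G(n,p)$. We study two questions.
\begin{enumerate}
\item How large is $W(G_n)$?
\item How many variables are needed to distinguish $G_n^1$ from $G_n^2$?
\end{enumerate}

For $p=1/2$ both answers are $(1+o(1))\log_2n$ with probability $1-o(1)$ (\emph{whp})~\cite{KPSV}, and Benjamini and Zhukovskii~\cite{BZ} confined the second one to three consecutive values. Much less is known for sparse graphs. If $p=n^{-\alpha}$ with irrational $\alpha\in(0,1)$, then the 0-1 law of Shelah and Spencer~\cite{SS} shows that whp a fixed sentence does not distinguish the two copies. It was conjectured in~\cite{BZ} that $o(\ln n)$ variables suffice whenever $\varepsilon/n<p<n^{-\varepsilon}$. Hershko and Zhukovskii~\cite{HZ} confirmed this for $p=n^{-\alpha}$ with irrational $\alpha$, using sentences of quantifier depth $O(\ln n/\ln\ln n)$ in probability. They also proved that for almost all $\alpha$ the depth must be $\Omega(\ln\ln\ln n)$. We show that the number of variables does not grow at all, and we find its value.

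There is one classical obstacle to definability. The \emph{extension axiom} $\varphi_k$ states that for all disjoint sets $A,B$ with $|A|+|B|=k$, some vertex outside $A\cup B$ is adjacent to all of $A$ and to none of $B$. Arbitrarily large graphs satisfy it, which gives the second assertion below; for the first see~\cite[Lemma 12.7]{Libkin}.

\begin{claim}\label{cl:ext}
Graphs with more than $k$ vertices that satisfy $\varphi_k$ agree on all sentences with $k+1$ variables. Hence every such graph has logical width at least $k+2$.
\end{claim}

For fixed $k$ and $p\leq1/2$, a union bound gives
\begin{equation}\label{eq:ext}
\Pb(G_n\not\models\varphi_k)\leq(2n)^k(1-p^k)^{n-k}=o(1)\qquad\text{if }np^k\geq(k+1)\ln n.
\end{equation}
More precisely, the property that every $k$ vertices have a common neighbour has a sharp threshold at $np^k=k\ln n$~\cite{Spencer}. Our main result is that there is no other obstacle.

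\begin{theorem}\label{th:main}
Fix $k\geq3$ and $\varepsilon>0$.
\begin{enumerate}
\item Let $(1+\varepsilon)\ln n/n\leq p\leq1/2$. Then whp $W(G_n)\leq k+1$ if and only if $G_n\not\models\varphi_k$.
\item Let $G^{(0)},G^{(1)},\ldots$ be the random graph process on $[n]$, in which the edges are added one by one in a uniformly random order. Let $\tau$ be the first time at which every $k$ vertices have a common neighbour. Then whp $W(G^{(\tau-1)})=k+1$ and $W(G^{(\tau)})=k+2$.
\end{enumerate}
\end{theorem}

In particular, for every $\alpha\in(0,1/2)$, rational or not, whp
$$
W\bigl(G(n,n^{-\alpha})\bigr)=\lceil1/\alpha\rceil+1,
$$
and for $\alpha\in[1/2,1)$ the width is $3$ or $4$.

\begin{remark}
Both assumptions are needed. If $np\leq(1-\varepsilon)\ln n$, then whp there are $n^{\Omega(1)}$ isolated vertices, which force $W(G_n)=n^{\Omega(1)}$. The theorem is also false for $k=2$, as we explain in Section~\ref{sc:other}.
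\end{remark}

The next theorem answers the second question. It contains the conjecture from~\cite{BZ}.

\begin{theorem}\label{th:dist}
Let $\varepsilon/n\leq p\leq n^{-\varepsilon}$, and let $\kappa$ be the least $k$ such that $\varphi_k$ fails in $G_n^1$ or in $G_n^2$. Whp the least number of variables of a sentence distinguishing $G_n^1$ from $G_n^2$ equals $\kappa+1$ if $\kappa\geq3$, and is at most $4$ otherwise. In particular, whp it is at most $\max\{\lceil1/\varepsilon\rceil+1,4\}$.
\end{theorem}

Our proof also yields a linear order of the vertices that is definable in least fixed-point logic (LFP).

\begin{corollary}\label{cor:lfp}
For every $\varepsilon>0$ and every polynomial time graph property there is an LFP sentence, using neither order nor counting, that whp agrees with this property on $G_n$ whenever $(1+\varepsilon)\ln n/n\leq p\leq n^{-\varepsilon}$.
\end{corollary}

The closest earlier results on boundedly many variables concern 0-1 laws. McArthur~\cite{McArthur} proved that, for $k\geq3$, the infinitary logic with $k+1$ variables obeys the 0-1 law on $G(n,n^{-\alpha})$ when $\alpha<1/k$, but not when $\alpha=1/k$. Razafimahatratra and Zhukovskii~\cite{RZ} found exponents arbitrarily close to $1/k$ at which the law fails for FO sentences with $k+1$ variables. Shelah~\cite{Shelah} showed that for irrational $\alpha$ it fails in infinitary logic with sufficiently many variables. For a model with two independent directed edge relations he also defined a linear order in LFP, deferring the case of graphs to later work. None of these results identifies the random graph. On the other hand, $G(n,n^{-1/4})$ is whp defined by a sentence of depth $O(\log^*n)$~\cite{KPSV}.

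In our proof, $k-1$ variables hold parameters, and the other two are used to pass from a definable set to its neighbourhood. The neighbourhood of a set with fewer than $1/p$ vertices acts as a biased coin tossed at every other vertex. We show that a few small sets produce, through such coins, more and more small sets, until most vertices have unique sequences of outcomes. It then remains to create the first few small sets without spending a further variable. Three ideas are borrowed. Keeping a set small by alternating expanding and contracting steps is due to Shelah~\cite{Shelah}. Reusing the variable of a parameter to detect triangles comes from~\cite{McArthur,RZ}. Identifying vertices by their adjacencies to objects identified earlier goes back to~\cite{BES} and is used in~\cite{KPSV}.

The two parts of Theorem~\ref{th:main} are proved in Sections~\ref{sc:part1} and~\ref{sc:part2}, Theorem~\ref{th:dist} in Section~\ref{sc:dist}, and Corollary~\ref{cor:lfp} in Section~\ref{sc:other}.

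\section{Proof of Theorem~\ref{th:main} part 1}\label{sc:part1}

Write $G=G_n$, $V=[n]$, $d=np$ and $M=1/p$. An event holds \emph{wop} (with overwhelming probability) if its probability is $1-n^{-\omega(1)}$.

The ``only if'' direction is Claim~\ref{cl:ext}. For the converse we may assume $np^k<(k+1)\ln n$, by~\eqref{eq:ext}. It suffices to prove the statement along some subsequence of any given subsequence. We therefore assume that $p=n^{-\alpha+o(1)}$ with $\alpha\in[1/k,1]$, and put
$$
r=\lceil1/\alpha\rceil\leq k,\qquad u=np^{r-1},\qquad q=np^r.
$$
If $\alpha=1/r$, we also assume that $q/\ln n\to c\in[0,\infty]$. Part 1 follows once we show that whp:
\begin{itemize}
\item[(A)] $W(G)\leq\max\{r+1,4\}$, if $1/\alpha$ is not an integer;
\item[(B)] $W(G)\leq\max\{r+1,4\}$, if $\alpha=1/r$, $r\geq2$ and $c=0$;
\item[(C)] $W(G)\leq r+2$, if $\alpha=1/r$, $r\geq2$ and $c>0$;
\item[(D)] $W(G)\leq k+1$ or $G\models\varphi_k$, if $\alpha=1/k$ and $0<c<\infty$;
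\item[(E)] $W(G)\leq4$, if $\alpha=1$.
\end{itemize}

\subsection{Algebras of sets}

For $S\subseteq V$, let $N(S)$ be the set of vertices that have a neighbour in $S$. For a tuple $\bar a$ of distinct vertices, let $C(\bar a)$ be the set of their common neighbours. An \emph{algebra} is a family of subsets of $V$ closed under Boolean operations and under $S\mapsto N(S)$. Some sets \emph{generate} $G$ if the least algebra containing them is $2^V$. A set is \emph{definable from $\bar a$} if it equals $\{y:G\models\psi(\bar a,y)\}$ for a formula $\psi$ with at most $|\bar a|+2$ variables, the free ones included.

\begin{claim}\label{cl:def}
If some sets definable from $\bar a$ generate $G$, then $W(G)\leq|\bar a|+2$.
\end{claim}

\begin{proof}
The sets definable from $\bar a$ form an algebra. Indeed, $N(S)$ is defined by $\exists z\,(z\sim y\wedge\psi(\bar x,z))$, where the two non-parameter variables exchange their roles in $\psi$. So every singleton $\{v\}$ is defined by some $\psi_v(\bar x,y)$. The defining sentence asserts the existence of $\bar x$ such that each $\psi_v$ has exactly one solution, each vertex solves exactly one $\psi_v$, and the solutions of $\psi_v$ and $\psi_w$ are adjacent exactly when $v\sim w$ in $G$.
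\end{proof}

\begin{claim}\label{cl:closure}
Let $0<\varepsilon\leq1$, $p=o(1)$ and $d\geq(1+\varepsilon)\ln n$. Whp every algebra with at least $(1-\varepsilon/3)n$ singletons equals $2^V$. If $d\geq\ln^3n$, this holds wop.
\end{claim}

\begin{proof}
Let $X$ be the set of vertices whose singletons are not in the algebra, and let $x=|X|$. Every atom inside $X$ has at least two vertices, and these have the same neighbours in $V\setminus X$. Hence $X$ splits into groups of size $2$ or $3$ with equal neighbourhoods in $V\setminus X$. There are at most $(2n)^x$ choices of $X$ and the groups. A group of size $j$ has equal neighbourhoods with probability $(p^j+(1-p)^j)^{n-x}\leq e^{-(1-\varepsilon/3-o(1))jd}$, independently of the other groups. Since $(1+\varepsilon)(1-\varepsilon/3)>1$, summing over $x\geq1$ proves the claim.
\end{proof}

Call an algebra \emph{rich} if it has at least $2n/3$ singletons. For $d\geq\ln^3n$ it is thus enough to prove that an algebra is rich.

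We shall expose the pairs of vertices gradually, and probabilities are conditional on what has been exposed. All sets that we construct are determined by the exposed pairs and belong to the algebra under consideration. Disjoint sets $S_1,\ldots,S_m$ are \emph{open to} $Q$ if they are disjoint from $Q$ and no pair inside $Q$, or between $Q$ and some $S_i$, has been exposed. A \emph{bulk} is a set of size $(1-o(1))n$. To \emph{test $S$ on $Q$} is to expose the pairs between them. Each vertex of $Q$ then falls into $N(S)$ independently with probability $\pi(S)=1-(1-p)^{|S|}$, and
$$
|S|p/2\leq\pi(S)\leq|S|p\ \text{ if }|S|\leq M,\qquad\pi(S)=(1+o(1))|S|p\ \text{ if }|S|=o(M).
$$
We use Chernoff's bounds~\cite[Chapter 2]{JLR} without further comment. A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$, and is at least $t\geq2\mu$ with probability at most $e^{-t/6}$.

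Suppose that $d\to\infty$, that $S$ is open to a bulk $Q$, and that $1\leq|S|\leq\Lambda\leq M$. To \emph{grow $S$ to $\Lambda$}, repeat the following while $2d|S|\leq\Lambda$: test $S$ on $Q$, replace $S$ by $N(S)\cap Q$, and delete the new set from $Q$. With probability $1-e^{-\Omega(d|S|)}$, every step multiplies the size by a factor in $[d/5,2d]$. The final set is then open to $Q$ and has size in $(\Lambda/2d,\Lambda]$, and the number of deleted vertices is at most twice this size. Other open sets stay open.

\subsection{From a few small sets to all singletons}\label{sc:engine}

In this subsection $\lambda\geq n^{\Omega(1)}$ and $d\to\infty$. A \emph{$\lambda$-ladder} consists of boundedly many disjoint sets $R_0,\ldots,R_h$ and a set $S$ open to their union, such that $R_0$ is a bulk and
$$
|R_i|\geq100\lambda^2p\,|R_{i-1}|\quad(1\leq i\leq h),\qquad|R_h|\leq M/2,\qquad\lambda\leq|S|\leq M/\lambda.
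$$

\begin{lemma}\label{lm:walk}
Given a $\lambda$-ladder and $m=n^{o(1)}$, with probability $1-e^{-\Omega(\lambda)}$ we can construct $m$ sets open to a bulk, with sizes between $\max\{\lambda,M/(2\lambda d)\}$ and $M/\lambda$.
\end{lemma}

\begin{proof}
We repeat the following step, keeping $\lambda\leq|S|\leq M/\lambda$. Take the least $i$ with $|S||R_i|p\leq M/(2\lambda)$; the index $h$ satisfies this inequality. Test $S$ on $R_i$, replace $S$ by $N(S)\cap R_i$, and delete the new set from $R_i$.

Assume that every $R_j$ has so far kept at least half of its vertices. The expected new size $\mu$ lies between $|S||R_i|p/2$ and $|S||R_i|p\leq M/(2\lambda)$. If $i=0$, then $\mu\geq|S|d/4\geq4|S|$. If $i>0$, then the minimality of $i$ gives
$$
\mu\geq25\lambda^2p\cdot|S||R_{i-1}|p\geq12\lambda.
$$
With probability $1-e^{-\Omega(\lambda)}$ the new size is in $[\mu/2,2\mu]\subseteq[\lambda,M/\lambda]$. In that case $R_i$ loses at most a $2/\lambda$ fraction of its vertices, so the assumption persists for $n^{o(1)}$ steps.

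A step with $i=0$ at least doubles $|S|$. Hence $m$ steps with $i>0$ occur among the first $m(\log_2n+1)$ steps. The sets from which these steps start are larger than $M/(2\lambda d)$. They were not tested on $R_0$, so they are open to what remains of $R_0$.
\end{proof}

\begin{lemma}\label{lm:avalanche}
Let $d\geq\ln^3n$. Given $\lceil\ln^{5/2}n\rceil$ sets open to a bulk $Q$, with sizes in $[\lambda,M/2]$, the algebra is rich with probability $1-e^{-\Omega(\lambda)}$.
\end{lemma}

\begin{proof}
Grow all the sets to $M/2$. This deletes $o(n)$ vertices from $Q$. Put $m=\lceil\ln^{4/3}n\rceil$. By the pigeonhole principle there are $m$ open sets $S_1,\ldots,S_m$ of size at most $M$ and a number $s$ such that
\begin{equation}\label{eq:inv}
s\leq|S_i|\leq2s\ \text{ for all }i,\qquad s\geq\lambda,\qquad M/(4d)<s\leq M/2.
\end{equation}

Suppose that $s<M/16$. We show how to obtain such a family with $s$ at least doubled. Put $\theta=2sp<1/8$, so that $\theta/4\leq\pi(S_i)\leq\theta$. Let $j$ be least with $n\theta^j\leq M/4$. Then $2\leq j\leq\ln n$ and $n\theta^j>\theta M/4=s/2$. Hence $s'=\max\{2s,2n\theta^j\}$ satisfies $s'\leq M/2$ and $s'\leq4n\theta^j$.

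Test all $S_i$ on $Q$. For every $j$-set $J\subseteq[m]$, let $Q_J$ consist of those $v\in Q$ for which the first $j$ indices $i$ with $v\in N(S_i)$ form the set $J$. These cells are disjoint, and $\Ex|Q_J|\leq n\theta^j\leq s'/2$. So all of them have size at most $s'$, with probability at least $1-2^me^{-s'/6}$.

A vertex of $Q$ lies in some cell with probability at least $\xi=\Pb(\mathrm{Bin}(m,\theta/4)\geq j)$. We claim that $|Q|\xi\geq4ms'$. If $m\theta\geq8j$, then $\xi\geq1/2$ and $|Q|\xi\geq n/4\geq2mM\geq4ms'$. Otherwise split the $m$ trials into $j$ blocks of size at least $m/(2j)$, and ask for a success in each block. This gives
$$
\xi\geq\Bigl(\frac{m\theta}{16j}\Bigr)^j\geq\Bigl(\frac m{32}\Bigr)^2\theta^j,\qquad\text{whence}\qquad|Q|\xi\geq16mn\theta^j\geq4ms'.
$$
So with probability $1-e^{-\Omega(\lambda)}$ the cells cover at least $2ms'$ vertices. Merging cells greedily, we obtain $m$ disjoint sets with sizes in $[s',2s']$. After we delete them from $Q$ they are open to $Q$, and~\eqref{eq:inv} holds with $s'$ in place of $s$.

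After $O(\ln n)$ rounds, which delete $O(mM)=o(n)$ vertices, we have $s\geq M/16$. Now $1/32\leq\pi(S_i)\leq3/4$. Test the sets on $Q$ one vertex at a time, and call $\{i:v\in N(S_i)\}$ the \emph{trace} of $v$. A vertex repeats an earlier trace with conditional probability at most $n(31/32)^m=o(1)$. With probability $1-e^{-\Omega(n)}$ at most $n/10$ vertices do so. Then at least $|Q|-n/5$ vertices have unique traces in $Q$, and their singletons lie in the algebra.
\end{proof}

For a constant $\eta\in(0,1/2)$, an \emph{$\eta$-seed} is a family of $\lceil1/\eta\rceil+1$ sets open to a bulk, with sizes in $[n^\eta,Mn^{-\eta}]$.

\begin{lemma}\label{lm:seed}
Given an $\eta$-seed and $\lambda\leq n^{\eta/3}$, with probability $1-e^{-\Omega(n^\eta)}$ we can construct a $\lambda$-ladder. Consequently, if $d\geq\ln^3n$, then the algebra is rich with probability at least $1-\exp(-n^{\eta/4})$.
\end{lemma}

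\begin{proof}
Let $A_1,\ldots,A_g,S$ be the seed, where $g=\lceil1/\eta\rceil$. Test $A_1,\ldots,A_g$ on the bulk. Let $R_i$ consist of its vertices that lie in $N(A_j)$ exactly for $j\leq i$. Then $\Ex|R_i|=(1+o(1))\mu_i$, where $\mu_i=n\prod_{j\leq i}(|A_j|p)$. Since $\mu_g\leq1$, there is a least $h$ with $\mu_h\leq M/4$. We have $\mu_i\geq n^\eta p\,\mu_{i-1}$, and in particular $\mu_h\geq n^\eta/4$. With the stated probability, $R_0$ is a bulk and $|R_i|\in[\mu_i/2,2\mu_i]$ for all $i\leq h$. Then $R_0,\ldots,R_h,S$ is a $\lambda$-ladder. For the last assertion take $\lambda=n^{\eta/3}$ and apply Lemmas~\ref{lm:walk} and~\ref{lm:avalanche}.
\end{proof}

It remains to construct a ladder or a seed from few parameters. The following observations are used throughout when $\alpha<1$. Wop every $j\leq r-1$ vertices have $(1+o(1))np^j$ common neighbours, and every $r$ vertices have $n^{o(1)}$ common neighbours. If $r\geq3$ and $\bar b$ is an $(r-2)$-tuple, we write
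$$
T=C(\bar b),\qquad U_x=C(\bar b,x).
$$
Thus $|T|=(1+o(1))uM=o(n)$ and $|U_x|=(1+o(1))u$. Given the pairs that meet $\bar b$ and the pairs inside $T$, the sets $U_x$ with $x\notin T\cup\bar b$ are independent $p$-random subsets of $T$.

An edge of $G[T]$ is \emph{red} if it lies in a triangle of $G[T]$, and \emph{blue} otherwise. The colour of an edge is expressed using the variables for $\bar b$, the two ends, and one more variable. For the latter we requantify the variable that names $x$. Colours may therefore be used in defining sets from $(\bar b,x)$.

\subsection{$1/\alpha$ is not an integer}

Here $u=n^{\beta+o(1)}$ with $\beta=1-(r-1)\alpha\in(0,\alpha)$.

\begin{lemma}\label{lm:tiny}
Let $\ell=n^{o(1)}$ and $t=\max\{r,3\}$. Wop any $t$ disjoint nonempty sets of size at most $\ell$ generate $G$.
\end{lemma}

\begin{proof}
Fix such sets $A_1,\ldots,A_t$ and test them on the rest of $V$. For $I\subseteq[t]$, let $Q_I$ consist of the remaining vertices that lie in $N(A_i)$ exactly for $i\in I$. Then $Q_\emptyset$ is a bulk, and $|Q_I|=n^{1-|I|\alpha+o(1)}$ for $|I|\leq r-1$. Choose two distinct $(r-1)$-sets $I',I''\subseteq[t]$, both different from $[r-1]$. Test $Q_{I'}$ on $Q_{[0]},\ldots,Q_{[r-2]}$, where $[0]=\emptyset$, and write $P=N(Q_{I'})$. In the list
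$$
Q_{[0]}\setminus P,\quad Q_{[0]}\cap P,\quad\ldots,\quad Q_{[r-2]}\setminus P,\quad Q_{[r-2]}\cap P,\quad Q_{[r-1]},
$$
the exponents of the sizes decrease from $1$ to $\beta$, alternately by $\alpha-\beta$ and by $\beta$. Together with $S=Q_{I''}$, these sets form an $n^\eta$-ladder for $\eta=\min\{\beta,\alpha-\beta\}/3$. All these size estimates fail with probability $e^{-\Omega(n^\eta)}$. By Lemmas~\ref{lm:walk} and~\ref{lm:avalanche}, the algebra is rich with probability $1-e^{-\Omega(n^\eta)}$. A union bound over the $e^{n^{o(1)}}$ choices of the sets, together with Claim~\ref{cl:closure}, completes the proof.
\end{proof}

If $r=2$, take vertices $a_1,a_2$ with a common neighbour. The sets $\{a_1\}$, $\{a_2\}$ and $C(a_1,a_2)$ generate $G$, so $W(G)\leq4$. If $r\geq3$, then (A) follows from Lemma~\ref{lm:tiny} and the next lemma, which provides the $r$th set at no cost in variables.

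\begin{lemma}
Let $r\geq3$ and fix $\bar b$. Whp there is a vertex $x$ and a nonempty set $B\subseteq U_x$ of size $n^{o(1)}$ that is definable from $(\bar b,x)$.
\end{lemma}

\begin{proof}
Expose the pairs that meet $\bar b$ and the pairs inside $T$. Let $U$ denote a $p$-random subset of $T$. The vertices outside $T\cup\bar b$ provide at least $n/2$ independent copies of $U$, and $n\geq uM^2$.

Suppose first that $2\beta\leq\alpha$. Let $B$ be the set of non-isolated vertices of $G[U]$, and fix an edge $yz$ of $G[T]$. Given $y,z\in U$, the expected number of edges in $U$ is $O(1+u^2p)\leq n^{o(1)}$. By Markov's inequality, $B$ is as required with probability at least $p^2/2$. Since $np^2\geq u\to\infty$, whp some $x$ works.

Now let $2\beta>\alpha$. Wop the neighbourhood in $G[T]$ of each vertex of $T$ spans $\Theta(u^2p)$ edges, a number that is positive and is $o(u)$. So every vertex of $T$ is incident with both a red and a blue edge. Also, $up=n^{-\Omega(1)}$. First moment bounds give a constant $K$ such that whp all components of all the graphs $G[U_x]$ have at most $K$ vertices. They also show that $G[U_x]$ is whp a forest for each fixed $x$.

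Call a walk \emph{alternating} if consecutive edges have different colours. Let $Y_t(U)$ be the set of initial vertices of alternating walks of length $t$ in $G[U]$. Induction on $t$, keeping track of the first colour, shows that $Y_t(U_x)$ is definable from $(\bar b,x)$. Let $P_t$ be the probability, given $G[T]$, that $Y_t(U)\neq\emptyset$. An alternating walk in a forest is a path. Hence $\Ex P_K=o(1)$, and whp $P_K<1/2$. As $P_0\geq1/2$, there is $t\leq K$ with $P_{t-1}\geq1/2>P_t$.

If $Y_{t-1}(U)\neq\emptyset$, then a walk can be extended by an edge of the required colour, so $Y_t(U\cup\{w\})\neq\emptyset$ for some $w=w(U)$. On sets with $|U|\leq2u$, the map $U\mapsto U\cup\{w\}$ is at most $(2u+2)$-to-one, and the image is at least $p$ times as likely as $U$. Therefore $P_t\geq p/(5u)$.

Call $w\in U$ \emph{essential} if $Y_t(U)\neq\emptyset$ and $Y_t(U\setminus\{w\})=\emptyset$. The Efron--Stein inequality~\cite{ES}, applied to the indicator of an increasing event, bounds its variance by the expected number of essential vertices. All essential vertices lie on any one of the walks, so there are at most $t+1$ of them. Thus
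$$
\Pb(\text{some vertex of $U$ is essential})\geq\frac{P_t(1-P_t)}{t+1}=\Omega(p/u).
$$
Since $np/u\geq M\to\infty$, whp some $U_x$ has an essential vertex $w$. Then $B=Y_t(U_x)$ is nonempty and lies in the component of $w$, so $|B|\leq K$.
\end{proof}

\subsection{$\alpha=1/r$, $r\geq2$ and $c=0$}

Here $q=n^{o(1)}$ and $q=o(\ln n)$, while $u=qM$. We construct a seed directly.

First let $r\geq3$. Fix $\bar b$ and $x$, and expose the pairs that meet them. Whp $x\notin T$. Put $U=U_x$. Let $S_0$ be the set of ends of the red edges of $G[U]$, and let $S_i$ be the set of vertices at distance $i$ from $S_0$ in $G[U]$. These sets are definable from $(\bar b,x)$ and are determined by the pairs inside $T$. So they are open to the bulk $V\setminus(T\cup\bar b\cup\{x\})$.

Put $\gamma=q-\ln q$ and $t=\lfloor\ln M/(4\gamma)\rfloor$. We have $\gamma\geq\max\{1,q/2\}$ and $\gamma=o(\ln n)$. Hence $t\to\infty$, $t=O(\ln n)$ and $t\gamma=(1/4+o(1))\ln M$. We claim that for every constant $g$, whp
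\begin{equation}\label{eq:layers}
M^{1/5}\leq|S_i|\leq M^{9/10}\qquad\text{for }t-g\leq i<t.
\end{equation}

Let $q'=|T\setminus U|p^2=(1+o(1))q$. For a set $F$ of $O(\ln n)$ pairs in $U$, the probability that none of them has a common neighbour in $T\setminus U$ is
\begin{equation}\label{eq:blue}
\bigl(1-|F|p^2+O(|F|^2p^3)\bigr)^{|T\setminus U|}=\bigl(1+O(n^{-\alpha/2})\bigr)e^{-|F|q'},
\end{equation}
and this event is independent of $G[U]$. Every vertex of $S_i$ is the end of a path with $i$ blue edges in $G[U]$. So for $t/2\leq i\leq t$,
$$
\Ex|S_i|\leq2|U|^{i+1}p^ie^{-iq'}=M^{1+o(1)}e^{-(1+o(1))i\gamma}\leq M^{7/8+o(1)}.
$$
This gives the upper bound in~\eqref{eq:layers}.

For the lower bound, let $Z$ count the paths $y_0\ldots y_t$ that are components of $G[U]$ and in which $y_0y_1$ is the only red edge. In such a path $y_{i+1}\in S_i$. A given sequence forms a path component with probability $(1+o(1))p^t(1-p)^{(t+1)|U|}$. Since $1-e^{-q'}=n^{o(1)}$, inclusion--exclusion and~\eqref{eq:blue} show that it then has the required colours with probability $(1+o(1))(1-e^{-q'})e^{-(t-1)q'}$. As $qe^{-2q}\geq e^{-3\gamma}$, we get
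$$
\Ex Z=M^{1+o(1)}\bigl(qe^{-2q}\bigr)^t\geq M^{1/4+o(1)}.
$$
Two different paths counted by $Z$ are disjoint. For two disjoint sequences, the same computation shows that the joint probability is $1+o(1)$ times the product of the probabilities. Chebyshev's inequality now gives~\eqref{eq:layers}. We have found an $(\alpha/11)$-seed, and (B) follows from Lemma~\ref{lm:seed}.

If $r=2$, we may use two parameters $x,x'$. Put $U=C(x)\setminus\{x'\}$ and $U'=C(x')\setminus(U\cup\{x\})$. Mark the vertices of $U$ that have a neighbour in $U'$, and call an edge of $G[U]$ red if it has a marked end. The marks are independent of each other and of $G[U]$. Each has probability $1-e^{-q'}$ for some $q'=(1+o(1))q$. A path with $i$ edges is thus blue with probability $e^{-(i+1)q'}$, and the colouring required in $Z$ has probability $(1-e^{-q'})e^{-tq'}$. Both differ from the values above by a factor $n^{o(1)}$, and disjoint paths are coloured independently. So~\eqref{eq:layers} holds again. The layers are open to the bulk $V\setminus(U\cup U'\cup\{x,x'\})$, and $W(G)\leq4$.

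\subsection{$\alpha=1/r$, $r\geq2$ and $c>0$}\label{sc:window}

Now $q\to\infty$ and $q=n^{o(1)}$. For sets $B$ and $U$, put $B^0=B$ and $B^{i+1}=B^i\cup(N(B^i)\cap U)$. We say that $B$ \emph{spreads in} $U$ if $|B^i|\geq M$ for some $i$.

\begin{claim}\label{cl:spread}
Let $0<\delta\leq\alpha/2$. Suppose that the pairs inside $U\cup B$ are exposed, that $U$ is open to a bulk, and that every vertex of $U\cup B$ has $n^{o(1)}$ neighbours in $U$. If $|B|\leq Mn^{-\delta}$ and $B$ spreads in $U$, then the algebra is rich with probability at least $1-\exp(-n^{\delta/8})$.
\end{claim}

\begin{proof}
We have $|B^{i+1}|\leq n^{o(1)}|B^i|$. So for every $\sigma\in(\alpha-\delta,\alpha-\delta/2)$, some $B^i$ has size $n^{\sigma+o(1)}$. Take sufficiently many different values of $\sigma$. The consecutive differences of the corresponding sets lie in $U$ and form a $(\delta/2)$-seed. Now apply Lemma~\ref{lm:seed}.
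\end{proof}

\begin{lemma}\label{lm:static}
Wop the following holds for every $(r-1)$-tuple $\bar a$ and every $B\subseteq V\setminus\bar a$ with $|B|\leq n^{\alpha/20}$. If $B$ spreads in $C(\bar a)$, then $B$ and the singletons of $\bar a$ generate $G$.
\end{lemma}

\begin{proof}
Fix $\bar a$ and $B$, and put $U=C(\bar a)$. Expose the pairs that meet $\bar a$ and the pairs inside $U\cup B$. Apply Claim~\ref{cl:spread} with $\delta=\alpha/2$ and the bulk $V\setminus(U\cup B\cup\bar a)$. The failure probability $\exp(-n^{\alpha/16})$ allows a union bound over $\bar a$ and $B$.
\end{proof}

For fixed $\bar a$, the graph $G[C(\bar a)]$ is a binomial random graph with $(1+o(1))qM$ vertices and average degree tending to infinity. So whp it has a component with at least $M$ vertices~\cite[Chapter 5]{JLR}. Taking a vertex of this component as the $r$th parameter proves (C).

We turn to (D), so that $r=k\geq3$ and $c<\infty$. Now $B$ has to be definable from $k-1$ parameters.

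\begin{claim}\label{cl:perc}
Wop, for every $(k-2)$-tuple $\bar b$ and every $y\notin\bar b$, the graph $G[T\cup\{y\}]$ is such that $\{y\}$ spreads in a $p$-random subset of $T$ with probability $1-o(1)$.
\end{claim}

\begin{proof}
Let $S\subseteq V\setminus\bar b$ and $1\leq|S|\leq M$. The size of $(N(S)\cap T)\setminus S$ is binomial with mean at least $(1-o(1))|S|u/2$. By a union bound, wop it is at least $|S|u/4$ for all $\bar b$ and $S$.

Explore the set reachable from $y$, asking whether a vertex of $T$ belongs to the random subset only when it is adjacent to a reached vertex. If the exploration ends with $s<M$ reached vertices, then it asks at least $su/4$ questions and receives fewer than $s$ positive answers. Since $up=q\to\infty$, this has probability at most $e^{-sq/32}$. The sum over $s\geq1$ is $o(1)$.
\end{proof}

\begin{lemma}\label{lm:last}
Wop, for every $(k-2)$-tuple $\bar b$ and every nonempty $B_0\subseteq V\setminus\bar b$ with $|B_0|\leq Mn^{\alpha/30}$, there is a vertex $x$ such that $B_0$ and the singletons of $(\bar b,x)$ generate $G$.
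\end{lemma}

\begin{proof}
Fix $\bar b$ and $y\notin\bar b$. Expose the pairs that meet $\bar b\cup\{y\}$ and the pairs inside $T$. Wop $y$ has at least $0.9d$ neighbours $x$ outside $T\cup\bar b$. For these $x$, the sets $U_x\setminus\{y\}$ are independent $p$-random subsets of $T\setminus\{y\}$. By Claim~\ref{cl:perc}, wop $\{y\}$ spreads in $U_x$ for at least $d/2$ of them. Hence wop this holds for all $\bar b$ and $y$ at once.

Now pick $y\in B_0$. Any two vertices have at most $2np^2$ common neighbours. So the average of $|B_0\cap C(x)|$ over those $d/2$ or more vertices $x$ is at most $1+4p|B_0|\leq n^{\alpha/20}$. Choose $x$ attaining at most the average, and apply Lemma~\ref{lm:static} to $B=B_0\cap C(x)$, which contains $y$.
\end{proof}

Call a pair of distinct vertices outside $\bar b$ \emph{bad} if they have no common neighbour in $T$. As with the colours, badness can be used in defining sets from $(\bar b,x)$. Given $T$, a pair is bad with probability $(1+o(1))\rho$, where $\rho=(1-p^2)^{|T|}=n^{-c+o(1)}$. For two different pairs, each vertex of $T$ outside them is a common neighbour of at least one of them with probability at least $2p^2-p^3$. Since $|T|p^3\to0$, both pairs are bad with probability at most $(1+o(1))\rho^2$. This bound does not use the pairs themselves, so it remains valid if we condition on their being edges. By Chebyshev's inequality we obtain the following.

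\begin{itemize}
\item[$(*)$] Fix $\bar b$ and a family of pairs determined by the edges at $\bar b$. The number of bad pairs in this family is whp asymptotic to its conditional expectation, provided that the latter tends to infinity. The same holds for bad edges.
\end{itemize}

\subsubsection{$0<c<3\alpha$}

Fix $\bar b$. By $(*)$, whp $G[T]$ has $n^{3\alpha-c+o(1)}$ blue edges. Let $yz$ be one of them, and let $B_x$ be the set of ends of the blue edges inside $U_x$. Given $G[T]$ and $y,z\in U_x$, we have $\Ex|B_x|\leq n^{\max\{0,\alpha-c\}+o(1)}$. Put $\delta=\min\{c,\alpha\}/2$. By Markov's inequality and Claim~\ref{cl:perc}, each $x\notin T\cup\bar b$ has the following property with probability at least $p^2/2$: the set $B_x$ has size at most $Mn^{-\delta}$ and spreads in $U_x$. These events are independent and $np^2\to\infty$, so whp some $x$ has the property.

For each fixed $x$, the set $B_x$ is determined by the pairs that meet $(\bar b,x)$ and the pairs inside $T$. So Claim~\ref{cl:spread} applies with the bulk $V\setminus(T\cup\bar b\cup\{x\})$. By a union bound over $x$, whp the sets definable from $(\bar b,x)$ generate $G$ for every $x$ with the property. Thus $W(G)\leq k+1$.

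\subsubsection{$3\alpha\leq c<2$}

Fix $\bar b=(b_1,\ldots,b_{k-2})$. For $0\leq i,j\leq k-2$, consider the bad pairs with one end in $C(b_1,\ldots,b_i)$ and the other in $C(b_1,\ldots,b_j)$, where $C()=V$. Their expected number is $n^{2-c-(i+j)\alpha+o(1)}$. The exponent is positive for $i=j=0$, and equals $4\alpha-c\leq\alpha$ for $i=j=k-2$. So it lies in $(0,\alpha]$ for some $i,j$. By $(*)$, whp the set $B_0$ of ends of these pairs is nonempty and has size at most $Mn^{o(1)}$. It is definable from $(\bar b,x)$ for every $x$. Lemma~\ref{lm:last} gives $W(G)\leq k+1$.

\subsubsection{$c\geq2$}\label{sc:top}

Put $t=\lceil\sqrt M\rceil$. Fix $\bar b$ and $t$ pairs, and condition on $T$. Each vertex of $T$ outside the pairs is a common neighbour of one of them with probability at least $tp^2-t^2p^3=(1-o(1))tp^2$. So all $t$ pairs are bad with probability at most $n^{-(c-o(1))t}$. There are at most $(en^2/t)^t=n^{(2-\alpha/2+o(1))t}$ choices of the pairs. Hence wop every $\bar b$ has fewer than $t$ bad pairs.

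Wop all instances of $\varphi_k$ that require at least one non-adjacency are satisfied, since $np^{k-1}=n^{\Omega(1)}$. Thus, if $\varphi_k$ fails, some $k$ vertices have no common neighbour. Let $\bar b$ consist of $k-2$ of them, and let $B_0$ be the set of ends of all bad pairs. Then $1\leq|B_0|\leq2t$, and Lemma~\ref{lm:last} gives $W(G)\leq k+1$. This proves (D).

\subsection{$\alpha=1$}

\begin{claim}\label{cl:thin}
Let $d\to\infty$ and $d=n^{o(1)}$. Whp we can construct a $(1/4)$-seed in the algebra generated by two singletons.
\end{claim}

\begin{proof}
Fix a vertex $a$, and let $L_i$ be the set of vertices at distance $i$ from $a$. Expose the pairs that meet $L_0\cup\dots\cup L_5$. Whp the exposed edges form a tree in which every vertex of these layers has between $d/2$ and $2d$ children. Choose $b\in L_6$, and let $a=v_0,\ldots,v_6=b$ be the path to it. For $1\leq i\leq5$, let $A_i$ consist of the vertices of $L_6$ that descend from $v_i$ but not from $v_{i+1}$. The layers, the singletons $\{v_i\}$ and the sets $A_i$ lie in the algebra generated by $\{a\}$ and $\{b\}$. The $A_i$ are nonempty, have size $n^{o(1)}$, and are open to the bulk $V\setminus(L_0\cup\dots\cup L_6)$. Growing each of them to $\sqrt n$ gives the seed.
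\end{proof}

If $d\geq\ln^3n$, then (E) follows from Lemma~\ref{lm:seed}. Suppose that $(1+\varepsilon)\ln n\leq d<\ln^3n$, and put $L=\ln n/\sqrt{\ln\ln n}$. Lemmas~\ref{lm:seed} and~\ref{lm:walk} give $\lceil\ln^5n\rceil$ open sets. Grow them one after another to $M/\ln n$, stopping when the grown sets have total size at least $ML$. Each grown set has size at least $M/(2\ln^4n)$, so we do not run out of sets. We delete $O(ML)=o(n)$ vertices from the bulk.

Test the grown sets on the bulk. The trace of a vertex has expected size at least $L/2$, so it has size at least $L/4$ with probability $1-o(1)$. Any particular trace of size at least $L/4$ has probability at most $(\ln n)^{-L/4}=n^{-\omega(1)}$. Hence each vertex of the bulk has a unique trace with probability $1-o(1)$. By Markov's inequality, whp the algebra has $(1-o(1))n$ singletons. Claims~\ref{cl:closure} and~\ref{cl:def} give (E), and part 1 is proved.

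\section{Proof of Theorem~\ref{th:main} part 2}\label{sc:part2}

Let $2\ln n\leq np^k\leq(k+1)\ln n$. All events used in Lemma~\ref{lm:last} and in Section~\ref{sc:top} hold wop. So wop $G(n,p)$ has the following properties.
\begin{itemize}
\item It satisfies $\varphi_{k-1}$, and therefore $W\geq k+1$.
\item We have $W\leq k+2$, by Lemma~\ref{lm:last} with a singleton as $B_0$.
\item If some $k$ vertices have no common neighbour, then $W\leq k+1$. Otherwise $\varphi_k$ holds, and $W\geq k+2$.
\end{itemize}
This is true for every sequence $p(n)$ in the range, and hence uniformly in $p$.

For $p=t/\binom n2$, the graph $G(n,p)$ has exactly $t$ edges with probability at least $n^{-2}$. Conditioned on this, it is distributed as $G^{(t)}$. By a union bound, whp the three properties hold for all $G^{(t)}$ with $t/\binom n2$ in the above range. The property defining $\tau$ is monotone and has its sharp threshold at $np^k=k\ln n$. Since $2<k<k+1$, whp both $\tau-1$ and $\tau$ lie in the range. The theorem follows.

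\section{Proof of Theorem~\ref{th:dist}}\label{sc:dist}

Put $k_0=\max\{\lceil1/\varepsilon\rceil,3\}$. Since $np^{k_0}\leq1$, whp $\kappa\leq k_0$. Passing to a subsequence, we have three cases. In the last two, whp $\kappa\leq2$, and we have to distinguish the graphs with four variables.

\subsection{$d\geq2\ln n$}

Whp the two graphs have different numbers of edges, so a sentence defining one of them distinguishes them. Apply Theorem~\ref{th:main} to both graphs and all $3\leq k\leq k_0$. It shows that whp $\max\{\kappa,3\}+1$ variables suffice. If $\kappa\geq3$, then both graphs satisfy $\varphi_{\kappa-1}$, and $\kappa$ variables do not suffice by Claim~\ref{cl:ext}.

\subsection{$d\to\infty$ and $d<2\ln n$}

Apply Claim~\ref{cl:thin} and Lemmas~\ref{lm:seed} and~\ref{lm:walk} to $G_n^1$, with $\lambda=4n^{1/13}$. Put $g=\lceil\ln^{15}n\rceil$. Whp we obtain vertices $a,b$ and $13g$ sets $S$ open to a bulk $Q$, each with $1/(4\lambda d)\leq\pi(S)\leq1/\lambda$. Split the sets into $g$ groups of $13$. For the $i$th group, consider the event that some vertex of $Q$ has a neighbour in each set of the group. This event is expressed by a formula $\chi_i(a,b)$ with four variables, and the formula is determined by the pairs exposed so far.

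The $g$ events are independent, and their probabilities lie between $\Omega(d^{-13})$ and $1/2$. So every particular vector of truth values has probability $e^{-\Omega(\ln^2n)}$. The pairs of vertices of $G_n^2$ realize at most $n^2$ such vectors. Hence whp the vector of $(a,b)$ is not realized in $G_n^2$. The sentence saying that it is realized distinguishes the graphs.

\subsection{$d$ tends to a positive constant}

For $w\in\{0,1\}^s$, let $T_w$ be the tree obtained from a path $v_0\ldots v_{2s+3}$ by attaching a leaf to $v_{2i+w_i}$ for every $i\in[s]$. It has $t=3s+4$ vertices and at most two automorphisms. At least $2^{s-1}$ of these trees are pairwise non-isomorphic. For $t=O(\ln n)$, the expected number of components isomorphic to $T_w$ is $\Theta(nd^{t-1}e^{-dt})$. Since $de^{-d}$ is at most $1/e$ and is bounded away from $0$, we can choose $s=\Theta(\ln n)$ so that this expectation is $\Theta(1/\ln n)$.

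The expected number of components isomorphic to some $T_w$ then tends to infinity. Different components are disjoint, and the corresponding events are asymptotically independent. By Chebyshev's inequality, whp $G_n^1$ has a component isomorphic to some $T_w$. By independence, whp $G_n^2$ has no component isomorphic to this tree.

Four variables suffice to say that a component isomorphic to $T_w$ exists. Let $\psi_{2s+3}(x,y)$ say that $y$ is a leaf. For $1\leq i\leq2s+2$, let $\psi_i(x,y)$ say that $y$ has a neighbour $z\neq x$ such that $\psi_{i+1}(y,z)$ and the following condition hold. If no leaf was attached to $v_i$, then $y$ has no neighbours besides $x$ and $z$. Otherwise all its further neighbours are leaves, and $y$ is adjacent to exactly one leaf. The required sentence says that some leaf $x$ has a neighbour $y$ with $\psi_1(x,y)$. This completes the proof.

\section{Other logics and three variables}\label{sc:other}

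We first prove Corollary~\ref{cor:lfp}. Let $k=\max\{\lceil1/\varepsilon\rceil,3\}$. By Section~\ref{sc:part1}, whp every singleton is definable from some tuple $\bar a$ of at most $k-1$ vertices. Pad $\bar a$ to length $k-1$. Then the tuples $(\bar a,y,y)$, $y\in V$, have pairwise different types in the logic with $k+1$ variables.

By a theorem of Abiteboul and Vianu (see~\cite[Section 11.3]{Libkin}), a single LFP formula defines in every finite graph a linear preorder on $(k+1)$-tuples whose classes are exactly these types. For our $\bar a$ it induces a linear order $<_{\bar a}$ on $V$. By the Immerman--Vardi theorem (see~\cite[Chapter 10]{Libkin}), every polynomial time property is expressed on ordered graphs by an LFP sentence $\chi(<)$. The required sentence says that for some $\bar a$ the relation $<_{\bar a}$ is a linear order and $\chi(<_{\bar a})$ holds.

The upper bound on $p$ in Corollary~\ref{cor:lfp} cannot be dropped. If $n^{-o(1)}\leq p\leq1/2$, then each extension axiom holds whp. In that case LFP obeys the 0-1 law~\cite{KV} and cannot express the parity of $n$. For $p=1/2$, polynomial time is captured after some counting is added to the logic~\cite{HKL}.

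Finally, three variables behave differently from four or more. McArthur~\cite{McArthur} (see also~\cite{RZ}) proved that $G(n,n^{-1/2})$ obeys the 0-1 law for the infinitary logic with three variables. If three variables defined this graph with probability bounded away from $0$ for infinitely many $n$, then a disjunction of the defining sentences for a sparse set of such $n$ would violate that law. So whp $W(G(n,n^{-1/2}))=4$, although $\varphi_2$ fails.

On the other hand, whp $W(G(n,n^{-\alpha}))=3$ for $4/5<\alpha<1$. To see this, take a vertex $a$ on an induced $5$-cycle, and let $L_1,L_2$ be the first two distance layers around it. Since $d^4p=o(1)$, whp for every choice of $a$ the layer $L_2$ spans at most $\ln^2n$ edges. Thus $\{a\}$, $A=L_2\cap N(L_2)$ and $L_1\cap N(A)$ are disjoint nonempty sets of size $n^{o(1)}$, and Lemma~\ref{lm:tiny} applies. For $1/2<\alpha\leq4/5$ we have not decided between the values $3$ and $4$. It would also be interesting to know whether Theorem~\ref{th:main} has an analogue for random regular graphs.

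\end{document}
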